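# Tight Bounds for Repeated Balls-into-Bins on Dynamic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *repeated balls-into-bins* process on a graph, $m$ balls are stored at $n$ vertices, and every non-empty vertex forwards one ball per round to a random neighbor. On the complete graph the maximum load settles at $\Theta(m/n\cdot\log n)$. Becchetti, Clementi, Natale, Pasquale and Posta [BCNPP19] conjectured that for $m=n$ it stays logarithmic on every regular graph. We determine what happens when the graph changes between rounds, following a sequence of $d$-regular graphs that is fixed in advance. Such sequences cannot congest independent random walks. For every fixed $d\ge2$ we prove the following.

- For *every* triangle-free $d$-regular graph $H$, some sequence of relabeled copies of $H$ takes the process from one ball per bin to a maximum load of $n^{\Omega(1)}$. This includes Ramanujan graphs.
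- For $n\le m\le\mathrm{poly}(n)$ and $\log n\le t\le m^2/n^{\varepsilon}$, the worst-case maximum load during $t$ rounds on connected $d$-regular graphs is $\Theta(m/n+\sqrt{t\log n})$, starting from a balanced configuration.
- In particular, a single bin can be made to collect $m/n^{\varepsilon}$ balls, even if the graph is a ring in every round.

## 1 Introduction

Parallel random walks are a basic tool for sampling, searching and token circulation in networks. If a node can forward only one token per round, then the walks queue behind each other, and the longest queue determines the buffer size that the nodes need. The *repeated balls-into-bins (RBB)* process [BCNPP19] models this situation, with tokens as balls and nodes as bins.

The process is well understood on the complete graph. For $m=n$, Becchetti et al. [BCNPP19] showed that it is self-stabilizing: it reaches a maximum load of $O(\log n)$ and keeps it for polynomially many rounds. Los and Sauerwald [LS23] established the tight bound $\Theta(m/n\cdot\log n)$ for $n\le m\le\mathrm{poly}(n)$. Both papers close by asking about other graphs. For regular graphs, an argument from [BCNPS15] bounds the load after $t$ rounds by $\sqrt t$, up to logarithmic factors. The authors of [BCNPP19] expected this to be far from the truth and conjectured a logarithmic bound. Their reasoning is that a non-empty bin receives at most one ball per round in expectation, and that a constant fraction of the bins are empty.

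Both facts remain true if the regular graph changes in every round, which is a standard model for peer-to-peer networks [AKL18, DMP12, AMM+13]. The two closest relatives of RBB are also insensitive to such changes:

- If the balls walk independently from a balanced start, every load is a sum of independent indicators with mean at most $\lceil m/n\rceil$.
- If the bins act one at a time, at the rings of Poisson clocks, we obtain a closed Jackson network [K79]. The uniform distribution over load vectors is then invariant for all regular graphs simultaneously, and its maximum load is $O(m/n\cdot\log n)$.

It is therefore natural to expect RBB to be stable on dynamic regular graphs, at least on expanders.

**Our Results.** We show that it is not, and we find its worst-case behavior up to constant factors. Throughout, the degree $d\ge2$ is fixed and the adversary is *oblivious*: it chooses all the graphs before the process starts.

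First, no triangle-free topology is safe. For every triangle-free $d$-regular graph $H$, there is a sequence of graphs isomorphic to $H$ on which the process, started with one ball per bin, reaches a maximum load of $n^{\Omega(1)}$ with high probability (Theorem 3.8). Since $H$ can be a bipartite Ramanujan graph [MSS15], optimal spectral expansion in every round does not prevent polynomial congestion.

Second, for connected graphs the $\sqrt t$ bound is the truth. Let $n$ be even, $n\le m\le\mathrm{poly}(n)$ and $\log n\le t\le m^2/n^\varepsilon$. From a balanced start, the worst-case maximum load within $t$ rounds is
$$\Theta\big(m/n+\sqrt{t\log n}\big)$$
with high probability (Theorem 4.4). The second term is the gap of the One-Choice process after $nt$ allocations. So in the worst case the empty bins provide no stabilization at all, until one bin holds an $n^{-\varepsilon}$ fraction of the balls.

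These results concern changing graphs and do not contradict the conjecture for a fixed graph. They show that regularity and expansion in each round cannot by themselves explain logarithmic load. We are not aware of an earlier super-logarithmic lower bound for $m=n$ from a balanced start on regular graphs.

**Intuition and Techniques.** Suppose that a bin gets fresh neighbors in every round, each empty with a small probability $p$. Its mean load then settles at about $(1-1/d)/(2p)$. Now *tie* two bins, keeping them adjacent while all their other neighbors stay fresh. Their loads become positively correlated, so a bin's partner is rarely empty when this would help. As a result the mean load rises by a factor of about $d^2/(d^2-1)$.

A pair therefore absorbs balls when it is tied and releases them when it is untied. While it releases balls, it is empty less often than its neighbors. Using such pairs as the neighbors of a smaller set of pairs reduces $p$ by a constant factor. Repeating this $\Theta(\log n)$ times gives the first result.

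The tight bound needs an amplifier that loses few balls and still works when the loads exceed the number of bins involved. We tie half of the bins in a set and show that this half obtains a fraction $d^2/(2d^2-1)>1/2$ of the balls. After a constant number of recursive splits, half of the bins hold nearly all the balls, and we continue with that half. The analysis relates quadratic potentials to the number of empty bins. This idea is taken from [LS23], but here we need the exact leading constants. The use of bounded differences for RBB also follows [LS23].

**Further Related Work.** Cancrini and Posta proved propagation of chaos [CP19] and bounded the mixing time [CP20] on the complete graph. A single walk on a dynamic graph can have exponential cover time when the degrees vary [AKL18]. On dynamic regular graphs it obeys the same worst-case mixing and hitting time bounds as on static ones [SZ19]. Algorithms that use many walks in dynamic networks avoid queues by allowing enough tokens to be forwarded per round [DMP12, AMM+13]. Periodic driving is known to create currents in interacting particle systems [JMCD07], and our first construction is a pump in that sense, although it treats all bins identically and keeps every graph regular.

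**Organization.** Section 2 defines the process and the random sequences of graphs that we use. Section 3 proves the polynomial lower bound for a prescribed topology, and Section 4 proves the tight bound. Section 5 lists open problems. Auxiliary tools are in Appendix A.

## 2 Notation and Definitions

The bins are $[n]$, and $x^t$ is the load vector at time $t$. We write $x(S):=\sum_{v\in S}x_v$ and $a:=1/d$. We assume that $n$ is sufficiently large, and "w.h.p." means with probability $1-n^{-\Omega(1)}$.

> **RBB on a sequence $G^0,G^1,\ldots$ of simple $d$-regular graphs.**
> In round $t$, which leads from $x^t$ to $x^{t+1}$, every bin *points* to an independent, uniformly random neighbor in $G^t$. Every non-empty bin sends one ball along its pointer.

Let $e_v:=\mathbf 1_{x_v=0}$, and let $h_v:=a\sum_{u\sim v}e_u$ be the fraction of empty neighbors of $v$. Given $x^t$ and $G^t$, bin $v$ receives $\mathrm{Bin}(d(1-h_v),a)$ balls. Writing $\Delta$ for the change over one round, we get
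$$\mathbf E[\Delta x_v]=e_v-h_v,\qquad \mathbf E[\Delta(x_v(x_v-1))]=-2(x_v-1)^+h_v+(1-h_v)(1-a-h_v).\tag{2.1}$$

For fixed pointers, adding one ball to $x^t$ adds exactly one ball to $x^{t+1}$. So the update is monotone and does not increase $\ell_1$-distances. In particular, we may delete balls whenever we are proving a lower bound.

The next lemma is the $\sqrt t$ bound, which is essentially due to [BCNPS15].

**Lemma 2.1.** *For any sequence of $d$-regular graphs, any bin $v$ and any $\lambda>0$,*
$$\Pr\Big[\max_{s\le t}x_v^s>x_v^0+1+\lambda\Big]\le2e^{-\lambda^2/(8d^2t)}.$$

*Proof.* Let $N^s$ be the number of arrivals at $v$ before time $s$, minus the sum of their conditional expectations. Each of these expectations is at most $1$, and $v$ loses one ball per round while it is non-empty. Starting from the last time at which $v$ was empty, or from time $0$ if there is none, we obtain $x_v^s\le x_v^0+1+2\max_{r\le s}|N^r|$. Now apply the maximal form of Azuma's inequality. ∎

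**Shuffled sequences.** Our graphs are generated at random. In each round there is a deterministic *template* graph on $n$ *positions*, and a deterministic partition of the bins into *classes*. Each class has its own set of positions and is of one of two kinds.

- A *free* class is mapped to its positions by a uniformly random bijection.
- A *tied* class consists of pairs of *partners*, and its positions are perfectly matched by designated template edges. The pairs are mapped to these edges uniformly at random, with independent random orientations.

All these placements are independent. If an event holds w.h.p. for a shuffled sequence, then by averaging it holds w.h.p. for some deterministic sequence with the same templates. Lipschitz functions of the loads are concentrated under shuffled sequences (Lemma A.1).

## 3 Lower Bound on the Maximum Load for a Prescribed Topology

We first study one pair of bins in an idealized environment. We then arrange many pairs into stages, so that each stage supplies the environment of the next.

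### 3.1 An Isolated Pair of Bins

Fix $\bar p<1$. Let $p\in(0,\bar p]$ and $b:=1-p$. Constants in this subsection depend only on $d$ and $\bar p$.

The *isolated pair* has state $(y_1,y_2)$. Put $W_i:=(y_i-1)^+$ and $V_i:=\mathbf 1_{y_i>0}$. In every round and for $i=1,2$, we draw independently $\xi_i\sim\mathrm{Ber}(a)$, $\eta_i\sim\mathrm{Ber}(b)$, and $d-1$ variables $\mathrm{Ber}(ab)$, whose sum we call $Z_i$. The next state is
$$y_i'=W_i+Z_i+\xi_iV_{3-i}\quad\text{(tied mode)},\qquad y_i'=W_i+Z_i+\xi_i\eta_i\quad\text{(free mode)}.$$

Both modes are monotone. Both are dominated by the queue with arrivals $Z_i+\xi_i$, which are at most $d$ and have mean at most $1-p/2$. Let $\bar y$ be the stationary version of this queue. Then $(\bar y_i-1)^+$ is distributed as the maximum of a random walk with steps $Z_i+\xi_i-1$. We have $\mathbf E[e^{\theta(Z_i+\xi_i-1)}]\le1$ for some $\theta=\Theta(p)$, so this maximum exceeds $u$ with probability at most $e^{-\theta u}$. Hence
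$$\mathbf E[\bar y_i^2]=O(p^{-2}).\tag{3.1}$$

Starting from the empty state in the remote past gives a stationary version of each mode, lying below $\bar y$. Let $m_{\mathcal T}$ and $m_{\mathcal F}$ be the stationary means of $y_1$ in the tied and the free mode.

**Lemma 3.1.** *There is a constant $\gamma>0$ such that $m_{\mathcal T}-m_{\mathcal F}\ge3\gamma/p$.*

*Proof.* In both modes, stationarity of $\mathbf E[y_1]$ gives $\mathbf E[V_i]=b$. The number $I$ of arrivals at a bin is then $\mathrm{Bin}(d,ab)$, so $\mathbf E[I(I-1)]=(1-a)b^2$. Stationarity of $\mathbf E[y_1(y_1-1)]$ gives
$$2\mathbf E[W_1]=2\mathbf E[W_1I]+(1-a)b^2.$$
Let $w_{\mathcal F},w_{\mathcal T}$ be the two stationary values of $\mathbf E[W_1]$, and let $\kappa:=\mathrm{Cov}(W_1,V_2)$ in the tied mode. Then
$$2pw_{\mathcal F}=(1-a)b^2,\qquad 2pw_{\mathcal T}=(1-a)b^2+2a\kappa.$$
Thus $m_{\mathcal T}-m_{\mathcal F}=a\kappa/p$, and it suffices to show $\kappa=\Omega(1)$. The tied state is an increasing function of independent inputs, so $\kappa\ge0$ by Harris' inequality (Appendix A).

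**Case 1** [$p\le a/16$]. Stationarity of $\mathbf E[y_1y_2]$ reads
$$\mathbf E[(W_1+V_1)(W_2+V_2)]=\mathbf E\big[(W_1+aV_2+(1-a)b)(W_2+aV_1+(1-a)b)\big].$$
Expanding and using $W_iV_i=W_i$ gives
$$2\kappa+(1-a^2)\,\mathrm{Cov}(V_1,V_2)=2apw_{\mathcal T}.$$
Since $\mathrm{Cov}(V_1,V_2)\le p$, we get $2\kappa\ge a(1-a)b^2-p\ge a/4$.

**Case 2** [$p>a/16$]. Consider $W_1$ and $V_2$ at time $0$, and let $\zeta$ be one summand of $Z_1$ in round $-2$. Harris' inequality conditional on $\zeta$ gives $\kappa\ge\mathrm{Var}(\zeta)\,I_WI_V$. Here $I_W$ and $I_V$ are the probabilities that flipping $\zeta$ changes $W_1$ and $V_2$, respectively.

Flipping $\zeta$ changes $W_1$ whenever $y_1^{-2}\ge3$. This holds if all inputs equal $1$ in the three preceding rounds, so $I_W\ge(ab)^{6d}$.

Flipping $\zeta$ changes $V_2$ if both bins are empty at time $-2$, all other summands of $Z_1,Z_2$ vanish in round $-2$, and $Z_2=0$, $\xi_2=1$ in round $-1$. The first of these events has probability at least $p^2$ by Harris' inequality, so $I_V\ge p^2a(1-a)^{3d}$. All three factors are $\Omega(1)$ for $a/16<p\le\bar p$. ∎

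Next we show that the pair forgets its starting state within $O(p^{-2})$ rounds.

**Lemma 3.2.** *There is a constant $A\ge1$ such that the following holds. Run two copies of the pair in the same mode and on the same inputs, both starting below $\bar y$. After $T\ge A/p^2$ rounds, their expected $\ell_1$-distance is at most $\gamma/p$.*

*Proof.* By monotonicity, we may start one copy empty and the other at $\bar y$. Regard the difference as *extra* balls, which are served only when the bin is empty in the lower copy. Each time an extra ball is served, it leaves the pair with probability at least $1/2$.

Divide the $T$ rounds into $r$ windows. A non-empty bin has drift at most $-p/2$. By (3.1), optional stopping and Markov's inequality, a given bin of the upper copy stays non-empty throughout a given window with probability $O(r/A)$. If this happens for no bin and no window, then every surviving extra ball has been served at least $r$ times. By (3.1) and Cauchy–Schwarz, the expected number of survivors is $O(1/p)\cdot(2^{-r}+r/\sqrt A)$. Choose $r$ and then $A$ large. ∎

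**Lemma 3.3.** *There is a constant $C$ such that the following holds for all $T'\ge T\ge A/p^2$. Start the pair empty, and run $T'$ tied rounds followed by $T$ free rounds. Then*
$$\sum_{0\le t<T'}\Pr[y_1^t=0]\le pT'+\frac Cp,\qquad\sum_{T'\le t<T'+T}\Pr[y_1^t=0]\le pT-\frac\gamma p,$$
*and $\mathbf E[y_1^t]\ge2\gamma/p$ for all $T\le t\le T'$.*

*Proof.* By symmetry of the two bins, $\mathbf E[\Delta y_1]=(1-a)(\Pr[y_1=0]-p)$ in a tied round. In a free round, $\mathbf E[\Delta y_1]=\Pr[y_1=0]-p$. So both sums telescope, and the first bound follows from (3.1).

By Lemma 3.2, we have $\mathbf E[y_1^t]\ge m_{\mathcal T}-\gamma/p$ for $T\le t\le T'$, and $\mathbf E[y_1^{T'+T}]\le m_{\mathcal F}+\gamma/p$. Lemma 3.1 now gives the other two claims. ∎

### 3.2 The Sequence of Graphs

Let $H$ be a triangle-free $d$-regular graph on $n$ vertices. It is the template in every round, and we start with one ball per bin.

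**Parameters.** Let $u_0<1$ be the constant from Lemma 3.4 below, which depends only on $d$. Take $\gamma,A,C$ from Section 3.1 with $\bar p:=(1+u_0)/2$, and set
$$c:=\min\Big\{\frac\gamma{12A},\frac{1-u_0}2\Big\},\qquad B:=\max\Big\{7,\Big\lceil\frac{2C}{Ac}\Big\rceil\Big\},\qquad R:=100d^2B.$$
There are $K$ *stages*, where $1\le K\le c_1\log n$ for a small constant $c_1>0$. Put
$$u_k:=(1-c)^ku_0,\qquad T_k:=\lceil A/u_{k-1}^2\rceil,\qquad\Lambda:=(B+1)T_K.$$

**Classes.** Stage $k$ consists of pairs of bins. Each pair repeats a cycle of $BT_k$ tied rounds followed by $T_k$ free rounds, and the same number of pairs is at each offset of this cycle. At any time, the stage therefore splits into a tied class $\mathcal T_k$ and a free class $\mathcal F_k$, whose sizes do not change. We let stage $k$ contain between $\frac12nR^{-k}/(K\Lambda)$ and $nR^{-k}/(K\Lambda)$ bins. All remaining bins form one free class $\mathcal F_0$.

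If $c_1$ is small enough, then $K\Lambda\le n^{0.01}$, $u_{K-1}\ge n^{-0.01}$, and every class has at least $n^{0.9}$ bins. By the choice of $R$, the class $\mathcal F_k$ is at least $d$ times as large as all later stages together.

**Positions.** The process runs for $K$ *epochs* of $\Lambda$ rounds each. In epoch $j$, the stages $j,\ldots,K$ form the *top group*, and each stage $k<j$ is a group by itself. We assign positions as follows.

1. Give the top group an induced subgraph of $H$ that consists of isolated edges, for its tied pairs, and isolated vertices, for its free bins.
2. For $k=j-1,\ldots,1$, do two things. Give $\mathcal F_k$ all unassigned neighbors of the assigned positions, padded with arbitrary unassigned positions. Then give $\mathcal T_k$ an induced matching that neither meets nor is adjacent to any assigned position.
3. Give the remaining positions to $\mathcal F_0$.

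The stages contain at most $n/(50d^2)$ bins in total, so these choices can be made greedily. Call a neighbor *external* unless it is the partner in a tied pair. The assignment has three properties:

- **(P1)** All external neighbors of the top group are in $\mathcal F_{j-1}$.
- **(P2)** For $k<j$, all external neighbors of $\mathcal T_k$ are in $\mathcal F_{k-1}$.
- **(P3)** For $1\le k<j$, all neighbors of $\mathcal F_k$ are in $\mathcal F_{k-1}$, in $\mathcal F_k$, or in the group following stage $k$.

### 3.3 Upper Bounding the Fraction of Empty Bins

Let $\bar f^t(\mathcal C)$ be the expected fraction of empty bins in class $\mathcal C$ at time $t$. By Lemma A.1, with probability $1-n^{-\omega(1)}$,
$$\text{all actual fractions of empty bins are within }n^{-0.3}\text{ of }\bar f^t(\mathcal C),\text{ for all }t\le K\Lambda.\tag{3.2}$$

**Lemma 3.4.** *There is $u_0<1$, depending only on $d$, such that $\bar f^t(\mathcal F_0)\le u_0$ for all $t\le K\Lambda$.*

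*Proof.* At any time, at most $n/3$ bins hold more than two balls. A bin with at most two balls is empty two rounds later with probability at least $(1-a)^{2d}\ge1/16$. Hence $\bar f^t(\mathcal F_0)\ge1/32$ for $t\ge2$.

At least $90\%$ of the positions of $\mathcal F_0$ have all their neighbors in $\mathcal F_0$. So while (3.2) holds and $t\ge2$, each $v\in\mathcal F_0$ receives at most $49/50$ balls in conditional expectation, and never more than $d$. For $\theta:=1/(100d^2)$ this gives
$$\mathbf E\big[e^{\theta x_v^{t+1}}\mid x^t\big]\le(1-\theta/100)\,e^{\theta x_v^t}+e.$$
It follows that $\mathbf E[(x_v^t)^2]=O(1)$, with a constant depending only on $d$.

No load exceeds $1+dK\Lambda$, so the stages hold at most $n/2$ balls and $x^t(\mathcal F_0)\ge n/2$. By Cauchy–Schwarz, the expected number of non-empty bins in $\mathcal F_0$ is $\Omega(n)$. ∎

The *exposure* of a stage at time $t$ is the largest $\bar f^t(\mathcal C)$ over the classes $\mathcal C$ whose positions include an external neighbor of that stage.

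**Lemma 3.5.** *Let $u_{k-1}\le p\le\bar p$, and suppose that stage $k$ has exposure at most $p$ in each of the $\Lambda$ rounds before time $t$. Then*
$$\bar f^t(\mathcal F_k)\le p-\frac\gamma{pT_k}+n^{-0.2},\qquad\bar f^t(\mathcal T_k)\le(1+c)p,$$
*and the expected average load of stage $k$ at time $t$ is at least $\gamma/p$.*

*Proof.* Fix a pair of the stage and one of these rounds, and condition on the past and on the two positions of the pair.

If the pair is tied, its external neighbors are distinct because $H$ is triangle-free, and they belong to a free class. If the pair is free, its positions are at distance at least $4$, except with probability $O(n^{-0.9})$. Its neighbors are then distinct and pairwise non-adjacent, so no two of them are partners.

In both cases, the bins at the external neighbors are within total variation distance $O(n^{-0.9})$ of independent uniform members of their classes. By (3.2), the arrivals from these neighbors are within distance $O(n^{-0.3})$ of independent Bernoulli variables with parameters at least $a(1-p)$. The pointers of the pair itself are independent of these arrivals.

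Suppose that at time $t$ the pair has completed $\tau$ rounds of its current cycle. Couple it, round by round, with the isolated pair of Lemma 3.3 for $T=T_k$ and $T'=BT_k$. By monotonicity, its loads dominate $y^\tau$ except with probability $O(\Lambda n^{-0.3})\le n^{-0.2}$.

Averaging over the offsets $\tau$ gives the first bound. It also gives
$$\bar f^t(\mathcal T_k)\le p+\frac{C}{pBT_k}+n^{-0.2}\le(1+c)p.$$
Finally, at least $3/4$ of the offsets satisfy $T_k\le\tau<BT_k$, and for these $\mathbf E[y_1^\tau]\ge2\gamma/p$. Failed couplings cost at most $d\Lambda n^{-0.2}=o(1)$ per bin. ∎

**Lemma 3.6.** *At every time $t$ in epoch $j$:*

1. *$\bar f^t(\mathcal F_k)\le u_k$ for $0\le k<j$.*
2. *Stage $k$ has exposure at most $u_{j-1}$ if $k\ge j$, and at most $(1+c)u_{k-1}$ if $k<j$.*

*Proof.* We use induction on $t$. The case $k=0$ of the first claim is Lemma 3.4. Together with (P1), this settles the first epoch. Now let $j\ge2$, so that the preceding $\Lambda$ rounds lie in epochs $j-1$ and $j$.

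Let $1\le k<j$. During those rounds, stage $k$ had exposure at most $p:=(1+c)u_{k-1}\le\bar p$. We have $\gamma/(pT_k)\ge\gamma u_{k-1}/(4A)\ge3cu_{k-1}$, so Lemma 3.5 gives
$$\bar f^t(\mathcal F_k)\le(1+c)u_{k-1}-3cu_{k-1}+n^{-0.2}\le u_k.$$
This proves the first claim. By (P1), it also proves the second claim for $k\ge j$.

For $k<j$, consider any stage in the group following stage $k$. Its exposure during the preceding $\Lambda$ rounds was at most $(1+c)u_k\le u_{k-1}$ if $k+1<j$, and at most $u_{j-2}=u_{k-1}$ if $k+1=j$. By Lemma 3.5 with $p=u_{k-1}$, both of its classes have $\bar f^t\le(1+c)u_{k-1}$. Properties (P2) and (P3) complete the induction. ∎

### 3.4 Completing the Proof of the Lower Bound

During the last epoch, stage $K$ has exposure at most $u_{K-1}$. One more application of Lemma 3.5 gives the following.

**Corollary 3.7.** *At time $K\Lambda\le n^{0.01}$, the expected average load of stage $K$ is at least $\gamma(1-c)^{1-K}$. If $K$ is a constant, then this time is $O(1)$ and the stage has $\Omega(n)$ bins.*

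**Theorem 3.8.** *For every $d\ge2$ there is $c_d>0$ such that the following holds. For every triangle-free $d$-regular graph $H$ on $n$ vertices, there is a sequence of graphs isomorphic to $H$ on which RBB, started with at least one ball in every bin, w.h.p. reaches a maximum load of at least $n^{c_d}$ within $n^{0.01}$ rounds.*

*Proof.* Delete all but one ball from each bin, and take $K:=\lfloor c_1\log n\rfloor$. Stage $K$ has at least $n^{0.9}$ bins, and its expected average load at time $K\Lambda$ is $n^{\Omega(1)}$. By Lemma A.1, its total load is w.h.p. within $n^{0.6}$ of its expectation. Averaging over the placements gives a deterministic sequence. ∎

## 4 Tight Bounds on the Maximum Load for Connected Graphs

In this section $n$ is even, $n\le m\le\mathrm{poly}(n)$, and every bin starts with $\lfloor m/n\rfloor$ or $\lceil m/n\rceil$ balls. Fix $\varepsilon\in(0,1]$, and let
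$$\eta:=\varepsilon/4,\qquad q:=\frac1{2-a^2}\in\Big(\frac12,\frac47\Big].$$
Choose an odd $J$ and then $\delta\in(0,0.01)$ such that
$$(1-3\delta)^J\Pr[\mathrm{Bin}(J,q)>J/2]\ge2^{-\eta},\qquad(1+2\delta)^J\le2.\tag{4.1}$$
We will choose a large constant $\rho_*$ and then a large constant $A$, unrelated to that of Section 3. The implicit constants in Lemmas 4.1–4.3 depend only on $d$ and $J$.

### 4.1 The Sequence of Graphs

For even $N\ge2d$, let $R_N$ be the graph on $\mathbb Z_N$ in which each even $y$ is adjacent to $y+1,y-1,\ldots,y+3-2d$. It is $d$-regular and bipartite, and it contains the cycle $0,1,\ldots,N-1$.

**Initialization.** We first find a time $t_0=O(1)$ and a set $S_0$ whose expected average load $\rho_0$ at time $t_0$ is at least $\rho_*$. Its size $s_0$ is a power of two with $\Omega(n)\le s_0\le n/2$.

- If $m/n\ge\rho_*+1$, keep $\lfloor m/n\rfloor$ balls per bin, and take $t_0=0$ and any such set.
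- Otherwise, keep one ball per bin and apply Corollary 3.7 with $H=R_n$ and a large constant $K$. Let $S_0$ consist of the bins of stage $K$ with the largest expected loads.

In both cases $\rho_0=\Omega(m/n)$, and the loads at time $0$ are at most $\rho_0$. We require $A\ge t_0$.

**Levels and steps.** Level $j$ works on a set $S_j$ of $s_j:=2^{-j}s_0\ge n^\eta$ bins. It consists of fewer than $2^J$ *steps*. During a step, $S_j$ is partitioned into *chambers*, whose sizes are powers of two and at least $2^{-J}s_j$. Each chamber $C$ consists of a tied half $C_{\mathcal T}$ and a free half $C_{\mathcal F}$.

The template of $C$ is $R_{|C|}$. The edges $\{2i,2i+1\}$ with $i$ odd host the tied pairs, and the other positions host the free half. At every position, a fraction $\beta:=\lfloor d/2\rfloor/d\in[1/3,1/2]$ of the neighbors lies in the other half.

The bins outside $S_j$ sit at fixed positions of $R_{n-s_j}$. We delete all their balls at the start of every step, and $x$ denotes the process with these deletions.

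To connect the graph, arrange the chambers and the outside in a cyclic order. In each of these parts remove the edge $\{0,1\}$, and join its position $0$ to position $1$ of the next part. We call positions $0$ and $1$ *ports*, and the new edges *links*. The resulting graph is simple, connected and $d$-regular.

**A reference process.** To choose the lengths of the steps obliviously, we use a process $z$ that equals $x$ up to time $t_0$. Afterwards $z$ lives on the current set $S_j$ and uses the same placements and pointers as $x$, with two changes:

- A ball sent across a link disappears.
- Whenever a port points across a link into a chamber, the target receives a new ball, even if that port is empty.

Let $\Psi^t$ count how often, between times $t_0$ and $t$, a port that was empty in $x$ pointed across a link. By induction on $t$,
$$x^t\le z^t\text{ on }S_j,\qquad z^t(S_j)-x^t(S_j)\le\Psi^t.\tag{4.2}$$
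Put $\mu^t(S):=\mathbf E[z^t(S)]$. For $j\ge1$, let $\rho_j:=\mu^t(S_j)/s_j$ at the start of level $j$.

**Invariants.** Consider a step from time $t_1$ to time $t_2$ in level $j$. Write $s:=s_j$, $\rho:=\rho_j$ and $T:=t_2-t_1$, and let $i=O(\log n)$ be the number of earlier steps. We will maintain the following.

- **(I1)** Every chamber satisfies $3^{-J}\rho s\le\mu^{t_1}(C)\le2\rho s$.
- **(I2)** $\Psi^{t_1}\le i\rho\sqrt s$, except with probability $i\,n^{-\eta/3}$.
- **(I3)** Every earlier level $k$ lasted at most $2^J\lceil A\rho_k^2\rceil$ rounds and had $2^{1-\eta}\rho_k\le\rho_{k+1}\le4\rho_k$. Moreover, $t_2\le\rho^2\log n$.

By (I3), the numbers $s_k\rho_k^2$ grow geometrically. So $z^t$ for $t\le t_2$ depends on $O(s\rho^2\log n)$ pairs of a position and a round. By Lemma A.1, any fixed function $g$ that is $1$-Lipschitz in $\ell_1$ satisfies
$$|g(z^t)-\mathbf E[g(z^t)]|\le\tfrac12\rho s^{2/3}\quad\text{for all }t\in[t_1,t_2],\tag{4.3}$$
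except with probability $n^{-\omega(1)}$.

Call a time $t\in[t_1,t_2]$ *good* if the following hold.

- **(G1)** All loads in $S_j$ are at most $L:=\rho\log^2n$.
- **(G2)** $|x^t(S)-\mu^t(S)|\le\rho s^{2/3}$ for each half $S$ of each chamber.
- **(G3)** $|x^t(C)-\mu^{t_1}(C)|\le3\rho s^{2/3}$ for each chamber $C$.

Let $\sigma$ be the first time that is not good, or $t_2$ if there is none. For a process $Y$, write
$$\langle Y\rangle:=\mathbf E\Big[\sum_{t_1\le t<\sigma}Y^t\Big].$$

### 4.2 Quadratic Potentials and Empty Bins

Fix a chamber $C$ with $2r$ bins. Let $M_{\mathcal F},M_{\mathcal T}$ be the numbers of balls in its two halves. Let $f_{\mathcal F},f_{\mathcal T}$ be their fractions of empty bins, and put $f:=f_{\mathcal F}+f_{\mathcal T}$. Let $\ell$ be the expected number of empty ports in the whole graph, given the current loads. Define
$$\varphi_{\mathcal F}:=(1-\beta)f_{\mathcal F}+\beta f_{\mathcal T},\qquad\varphi_{\mathcal T}:=\frac{\beta f_{\mathcal F}+(1-\beta-a)f_{\mathcal T}}{1-a}.$$
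Both are convex combinations that give $f_{\mathcal F}$ weight at least $1/3$. Our potentials are
$$Q_{\mathcal F}:=\sum_{v\in C_{\mathcal F}}x_v(x_v-1),\qquad Q_{\mathcal T}:=\sum_{\text{pairs }\{u,v\}}\big(x_u(x_u-1)+x_v(x_v-1)+2a\,x_ux_v\big).$$
The cross term in $Q_{\mathcal T}$ is chosen to cancel the unknown correlation between partners.

**Lemma 4.1.** *At a good time, conditional on the past,*
$$\mathbf E[\Delta Q_{\mathcal F}]=(1-a)r-2\varphi_{\mathcal F}M_{\mathcal F}-X+O((s+L)f+1),\quad\text{where }0\le X=O(L\ell),\tag{4.4}$$
$$\mathbf E[\Delta Q_{\mathcal T}]=(1-a)r-2(1-a^2)\varphi_{\mathcal T}M_{\mathcal T}+O((s+L)f),\tag{4.5}$$
$$\mathbf E[\Delta M_{\mathcal T}]=\beta r(f_{\mathcal T}-f_{\mathcal F}),\qquad\mathrm{Var}(\Delta M_{\mathcal T})=O(s).\tag{4.6}$$

*Proof.* Take two distinct positions of $C$ that are not the two ends of a tied edge. Over the random placement, the load at the first and the emptiness indicator at the second have covariance $O(Lf/s)$. Indeed, they are independent if the positions lie in different halves. Otherwise they come from sampling bins, or pairs, without replacement.

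By (2.1), a free bin contributes $-2x_vh_v+(1-a)+O(h_v)$ once the graph is given. Averaging over the placement gives (4.4), where $X$ collects the terms $2a\,x_ve_u$ in which $\{u,v\}$ is a link.

For a tied pair $\{u,v\}$, write $h_u=ae_v+g_u$ and $h_v=ae_u+g_v$. The two bins have no common neighbor, so their arrivals are independent once the graph is given. By (2.1) and $x_ue_u=x_ve_v=0$, up to errors $O(e_u+e_v+g_u+g_v)$,
$$\mathbf E[\Delta(x_u(x_u-1))]=-2x_u(ae_v+g_u)+1-a,$$
$$\mathbf E[\Delta(x_ux_v)]=x_u(e_v-g_v)+x_v(e_u-g_u).$$
In $Q_{\mathcal T}$ the terms $x_ue_v$ and $x_ve_u$ cancel, which leaves
$$-2x_u(g_u+ag_v)-2x_v(g_v+ag_u)+2(1-a).$$
At each tied position, $g$ has mean $(1-a)\varphi_{\mathcal T}$. Summing over the positions proves (4.5).

The mean in (4.6) follows from (2.1). The variance bound follows from Lemma A.1 applied to a single round. ∎

The next lemma shows that few bins are empty, and hence that few balls cross the links on balance.

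**Lemma 4.2.** *If $\rho_*$ is large enough, then every chamber satisfies $\langle f\rangle=O(t_2/\rho+\rho)$, and $\langle\ell\rangle=O(\rho\log^2n)$. Moreover, except with probability $(i+1)n^{-\eta/3}$, all times in $[t_1,t_2]$ are good and $\Psi^{t_2}\le(i+1)\rho\sqrt s$.*

*Proof.* Lemma 2.1 gives $\mathbf E[Q_{\mathcal F}^{t_1}+Q_{\mathcal T}^{t_1}]=O(s(\rho^2+t_1))$. At good times, $M_{\mathcal F}+M_{\mathcal T}=\Theta(\rho s)$. Add (4.4) and (4.5), drop $X$, and sum up to time $\sigma$. Since the potentials are non-negative,
$$\rho s\,\langle f_{\mathcal F}\rangle=O\big(s(\rho^2+t_2)+(s+L)\langle f\rangle\big).$$
Summing (4.6) gives
$$|\langle f_{\mathcal T}-f_{\mathcal F}\rangle|=O(\rho).\tag{4.7}$$
We have $\rho\ge\rho_*$ and $L=o(\rho s)$, so the term $(s+L)\langle f\rangle$ can be absorbed into the left-hand side. This proves the first claim.

The number of balls outside $S_j$ has drift equal to $a$ times the number of empty outside ports, minus at most $2\sum_Cf_{\mathcal F}$. By Lemma A.2, its expectation at time $\sigma$ is $O(\sqrt T\log n)$. Therefore
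$$\langle\ell\rangle=O(t_2/\rho+\rho+\sqrt T\log n)=O(\rho\log^2n).$$

The drift of $\Psi$ is at most $\ell$. The total load of a chamber has bounded increments and a drift of absolute value at most $\ell$. Hence $\Psi^\sigma-\Psi^{t_1}$ and $|x^\sigma(C)-x^{t_1}(C)|$ both have expectation $O(\rho\log^2n)$. By Markov's inequality they are at most $\rho\sqrt s$ for all chambers, except with probability $O(\log^2n/\sqrt s)$.

Suppose that these bounds hold, together with (I2) and with (4.3) for all halves. By (4.2), conditions (G2) and (G3) then hold at time $\sigma$. By Lemma 2.1, condition (G1) fails at some time only with probability $n^{-\omega(1)}$. So $\sigma$ is itself good, which means that $\sigma=t_2$ and all times are good. ∎

### 4.3 Splitting a Chamber

We now show that the tied half of a chamber obtains more than its share of the balls.

**Lemma 4.3.** *Let $\rho_*$ and then $A$ be large enough, and let $T=\lceil A\rho^2\rceil$. Suppose that the earlier steps of the level also lasted at most $T$ rounds each. For any chamber $C$, there is a deterministic time $\tau\in[t_1,t_2]$ with*
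$$\mu^\tau(C_{\mathcal T})=(q\pm\delta/2)\,\mu^{t_1}(C),\qquad\mu^\tau(C_{\mathcal F})=(1-q\pm\delta/2)\,\mu^{t_1}(C).$$
*Every chamber $C'$ satisfies $\mu^\tau(C')=(1\pm o(1))\,\mu^{t_1}(C')$.*

*Proof.* Write $\theta$ for any quantity of absolute value $O(A^{-1/3}+1/\rho)+o(1)$. By (I3) and $A\ge t_0$, we have $t_2=O(T)$. So $\langle f\rangle=O(T/\rho)$ and $\langle1\rangle=(1-o(1))T$ by Lemma 4.2.

*Boundary terms.* On the event $\sigma>t_1$, the chamber holds $O(\rho s)$ balls at both times $t_1$ and $\sigma$. By Lemma 2.1, the loads at these times have fourth moments $O(T^2)$. Hölder's inequality bounds the expectation of $\sum_{v\in C}x_v^2$ on this event by
$$O\big((\rho s)^{2/3}(sT^2)^{1/3}\big)=O(A^{-1/3}sT).$$
Summing (4.4) and (4.5) up to time $\sigma$ therefore gives
$$2\langle\varphi_{\mathcal F}M_{\mathcal F}\rangle=(1-a)rT+\theta sT,\qquad2(1-a^2)\langle\varphi_{\mathcal T}M_{\mathcal T}\rangle=(1-a)rT+\theta sT.\tag{4.8}$$

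*Replacing $\varphi_{\mathcal F}$ and $\varphi_{\mathcal T}$ by $f_{\mathcal F}$.* By (4.6),
$$\mathbf E[\Delta(M_{\mathcal T}^2)]=2\beta rM_{\mathcal T}(f_{\mathcal T}-f_{\mathcal F})+O(s+s^2f).$$
Summing gives $\langle M_{\mathcal T}(f_{\mathcal T}-f_{\mathcal F})\rangle=O(\rho^2s+T+sT/\rho)=\theta sT$. By (G3) and (4.7),
$$\langle(M_{\mathcal F}+M_{\mathcal T})(f_{\mathcal T}-f_{\mathcal F})\rangle=O(\rho^2s+s^{2/3}T)=\theta sT.$$
So (4.8) remains true when $\varphi_{\mathcal F}$ and $\varphi_{\mathcal T}$ are both replaced by $f_{\mathcal F}$.

*Choosing $\tau$.* Let
$$w_t:=\mathbf E[f^t_{\mathcal F}\mathbf 1_{t<\sigma}],\qquad D^t:=(1-a^2)\,\mu^t(C_{\mathcal T})-\mu^t(C_{\mathcal F}).$$
The first identity in (4.8) gives $\sum_tw_t=\Omega(T/\rho)$. Subtracting the two identities and using (G2) gives $\sum_tw_tD^t=\theta sT$. So a weighted average of the numbers $D^t$ equals $\theta\rho s$. Consecutive values of $D^t$ differ by $O(s)=\theta\rho s$, and hence $D^\tau=\theta\rho s$ for some $\tau$.

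The time $\tau$ is good with positive probability. So (G2) and (G3) imply the deterministic bound $|\mu^\tau(C')-\mu^{t_1}(C')|\le5\rho s^{2/3}$ for every chamber $C'$. Solving for the two halves of $C$ and using (I1) proves the lemma. ∎

### 4.4 Completing the Proof of the Tight Bound

**The levels.** Level $j$ starts with the single chamber $S_j$. In each step we pick a chamber, run until the time $\tau$ from Lemma 4.3, and then make its two halves into separate chambers. We continue until there are $2^J$ chambers of equal size. They are indexed by the words in $\{\mathcal T,\mathcal F\}^J$, which record the half taken at each split.

A chamber whose word has $k$ letters $\mathcal T$ and $l$ letters $\mathcal F$ has
$$\mu=(q\pm\delta)^k(1-q\pm\delta)^l\,\rho_js_j.$$
Together with (4.1), this gives (I1) throughout the level. Invariant (I2) follows from Lemma 4.2, because $\rho_j\sqrt{s_j}$ increases with $j$.

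Let $S_{j+1}$ be the union of the final chambers whose words have a majority of letters $\mathcal T$. As $J$ is odd, it has exactly $s_j/2$ bins. By (4.1), its $\mu$-value lies between $2^{-\eta}\rho_js_j$ and $2\rho_js_j$. This gives (I3).

The construction can be continued as long as $s_j\ge n^\eta$. At the last such level,
$$\rho_j=\Omega\Big(\frac mn\cdot n^{(1-\eta)^2}\Big)=\Omega\big(m/n^{\varepsilon/2}\big).\tag{4.9}$$

**Theorem 4.4.** *Fix $d\ge2$ and $\varepsilon>0$. Let $n$ be even, $n\le m\le\mathrm{poly}(n)$ and $\log n\le t\le m^2/n^\varepsilon$. Start RBB with $\lfloor m/n\rfloor$ or $\lceil m/n\rceil$ balls in each bin.*

1. *On every sequence of $d$-regular graphs, w.h.p. all loads up to time $t$ are $O(m/n+\sqrt{t\log n})$.*
2. *On some sequence of connected $d$-regular graphs, w.h.p. some load up to time $t$ is $\Omega(m/n+\sqrt{t\log n})$.*

*Proof.* The first claim follows from Lemma 2.1 and a union bound. In the second claim, the term $m/n$ is immediate, and we may assume $\varepsilon\le1$.

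Let $\lambda:=c_0\sqrt{t\log n}$, where $c_0>0$ is a constant with $162c_0^2\le\min\{\eta/10,\,c_0/(4d)\}$. Let $\Gamma$ be a large constant. By (4.9), there is a first level $j$ with $\rho:=\rho_j\ge\Gamma\sqrt{t/\log n}$. By (I3), it starts at a time $t_1=O(1+t/\log n)\le t/2$.

In this level we run just one step, with the single chamber $C=S_j$ and with $t_2=t\le\rho^2\log n$. If $\rho\ge\lambda/\Gamma$, then by Lemma 4.2 the average load of $C$ is w.h.p. $\Omega(\lambda)$, and we are done. So assume $\rho<\lambda/\Gamma$. Then $\langle f\rangle=O(\lambda/(c_0\Gamma))$ and $\langle\ell\rangle/s=o(\lambda)$.

For $v\in C_{\mathcal F}$, let $U_v$ be the number of pointers to $v$ during the step, minus $T$. Let $H_v$ be the number of empty neighbors of $v$, summed over the rounds in $[t_1,\sigma)$. If $\sigma=t$, then $x_v^t\ge U_v-H_v$. In that case
$$g(x^t):=\sum_{v\in C_{\mathcal F}}(x_v^t-\lambda)^+\ \ge\ \sum_{v\in C_{\mathcal F}}(U_v-2\lambda)^+-\sum_{v\in C_{\mathcal F}}(H_v-\lambda)^+.\tag{4.10}$$

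*The first sum.* We have $U_v+T\sim\mathrm{Bin}(dT,a)$ and $T\ge t/2$. The binomial lower bound in Appendix A gives
$$\Pr[U_v\ge3\lambda]\ge e^{-81\lambda^2/T}\ge n^{-162c_0^2}.$$
So the first sum in (4.10) has expectation at least
$$Y:=\tfrac s2\,\lambda\,n^{-162c_0^2}\ge\tfrac12\lambda s^{0.9}.$$
This sum depends on $O(sT)$ independent inputs, with bounded differences as in Lemma A.1. Hence it is at least $Y/2$ w.h.p.

*The second sum.* The increments of $H_v$ lie in $[0,d]$. Their conditional means are at most $C'(f+\ell/s)$ for a constant $C'$ that does not depend on $v$. Let $\Xi$ be the sum of these bounds over $[t_1,\sigma)$. For large $\Gamma$, Markov's inequality gives $\Pr[\Xi\le\lambda/4]\ge0.9$.

The usual exponential supermartingale gives $\mathbf E[e^{(H_v-2\Xi)/d}]\le1$. Since $\lambda\ge c_0\log n$,
$$\mathbf E\big[(H_v-\lambda)^+\mathbf 1_{\Xi\le\lambda/4}\big]\le d\,e^{-\lambda/(2d)}\le d\,n^{-c_0/(2d)}=o(Y/s).$$
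So the second sum in (4.10) is at most $Y/4$ with probability at least $0.9-o(1)$.

*Conclusion.* We have shown that $g(x^t)\ge Y/4$ with probability at least $0.8$. By (4.2), (4.3) and Lemma 4.2, w.h.p. $g(x^t)$ is within $\rho s^{2/3}=o(Y)$ of the deterministic number $\mathbf E[g(z^t)]$. Hence $g(x^t)>0$ w.h.p., which means that some load exceeds $\lambda$.

Restoring the deleted balls can only increase the loads. Averaging over the placements gives a deterministic sequence of connected $d$-regular graphs. ∎

Taking $t=\lfloor m^2/n^{2\varepsilon}\rfloor$ for $\varepsilon<1$ produces a bin with at least $m/n^\varepsilon$ balls. For $d=2$, every graph in the sequence is a ring.

## 5 Conclusions

RBB is not stable on dynamic regular graphs, even against an oblivious adversary. Relabeling any triangle-free graph of fixed degree can create polynomial load. On connected graphs, the worst-case maximum load is $\Theta(m/n+\sqrt{t\log n})$ for almost the whole range of $t$ in which this expression is below $m$. Since the asynchronous process has one invariant distribution for all regular graphs, synchronous forwarding is essential for this effect.

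Several questions remain. We have not determined the best exponent on expanders, or how it decays with $d$. Our graphs change at many edges in each round, and it would be useful to know how slow the changes must be to keep the load logarithmic. Finally, we do not know whether the factor $n^\varepsilon$ can be removed, so that one bin collects a constant fraction of the balls.

## References

- [AKL18] C. Avin, M. Koucký, Z. Lotker. Cover time and mixing time of random walks on dynamic graphs. *Random Structures & Algorithms*, 2018.
- [AMM+13] J. Augustine, A. R. Molla, E. Morsy, G. Pandurangan, P. Robinson, E. Upfal. Storage and search in dynamic peer-to-peer networks. *SPAA*, 2013.
- [BCNPP19] L. Becchetti, A. Clementi, E. Natale, F. Pasquale, G. Posta. Self-stabilizing repeated balls-into-bins. *Distributed Computing*, 2019.
- [BCNPS15] L. Becchetti, A. Clementi, E. Natale, F. Pasquale, R. Silvestri. Plurality consensus in the gossip model. *SODA*, 2015.
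- [CP19] N. Cancrini, G. Posta. Propagation of chaos for a balls into bins model. *Electronic Communications in Probability*, 2019.
- [CP20] N. Cancrini, G. Posta. Mixing time for the repeated balls into bins dynamics. *Electronic Communications in Probability*, 2020.
- [DMP12] A. Das Sarma, A. R. Molla, G. Pandurangan. Fast distributed computation in dynamic networks via random walks. *DISC*, 2012.
- [H60] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.*, 1960.
- [JMCD07] K. Jain, R. Marathe, A. Chaudhuri, A. Dhar. Driving particle current through narrow channels using a classical pump. *Physical Review Letters*, 2007.
- [K79] F. P. Kelly. *Reversibility and Stochastic Networks*. Wiley, 1979.
- [KY15] P. Klein, N. E. Young. On the number of iterations for Dantzig–Wolfe optimization and packing-covering approximation algorithms. *SIAM Journal on Computing*, 2015.
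- [LS23] D. Los, T. Sauerwald. Tight bounds for repeated balls-into-bins. *STACS*, 2023. arXiv:2203.12400.
- [M89] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.
- [MSS15] A. W. Marcus, D. A. Spielman, N. Srivastava. Interlacing families I: Bipartite Ramanujan graphs of all degrees. *Annals of Mathematics*, 2015.
- [SZ19] T. Sauerwald, L. Zanetti. Random walks on dynamic graphs: mixing times, hitting times, and return probabilities. *ICALP*, 2019.

## A Tools

### A.1 Probabilistic Inequalities

We use three standard results.

- **Harris' inequality** [H60]. Two square-integrable increasing functions of independent real random variables have non-negative covariance.
- **Bounded differences** [M89]. If a function of $N$ independent variables changes by at most $D$ when one variable changes, then it deviates from its mean by $\lambda$ or more with probability at most $2e^{-2\lambda^2/(ND^2)}$.
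- **Binomial lower bound** [KY15]. If $p\le1/2$, $0<\delta\le1/2$ and $\delta^2kp\ge3$, then $\Pr[\mathrm{Bin}(k,p)\ge(1+\delta)kp]\ge e^{-9\delta^2kp}$.

**Lemma A.1.** *Consider RBB, or the reference process of Section 4.1, on a shuffled sequence and from a fixed initial state. Suppose that the state at time $t$ depends only on the placements and pointers at $N$ pairs of a position and a round. Then any function of this state that is $1$-Lipschitz in $\ell_1$ deviates from its mean by $\lambda$ or more with probability at most $2e^{-\Omega(\lambda^2/N)}$. In particular, its variance is $O(N)$.*

*Proof.* Attach the pointers to the positions. Generate each random bijection by the Fisher–Yates shuffle, which is a product of independent random transpositions. Together with the orientations of the pairs, this uses $O(N)$ independent variables.

Changing one variable alters one pointer, one orientation, or the positions of at most three bins or pairs. So it changes the targets of $O(d)$ bins in a single round, which moves the next state by $O(d)$ in $\ell_1$. Later rounds do not increase this distance. The claim follows from the bounded differences inequality. ∎

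### A.2 The Number of Balls Lost to the Outside

**Lemma A.2.** *Consider a step of length $T$ in Section 4.1. At any stopping time $\sigma$ within the step, the expected number of balls outside $S_j$ is $O(\sqrt T\log n)$.*

*Proof.* Let $B$ be any set of outside bins. Let $P$ be $a$ times the adjacency matrix of the current graph. Its restriction $P_B$ to $B$ does not change during the step. Since the graph is connected, $I-P_B$ is positive definite and $G:=(I-P_B)^{-1}$ has non-negative entries. Restrict all vectors to $B$, and let $Q:=x^\top Gx$.

Given the past and the graph, the mean increment of $x$ is $D:=(I-P_B)e-g$. Here $g_v$ is $a$ times the number of empty neighbors of $v$ outside $B$. We have $0\le g\le(I-P_B)\mathbf 1$, and so $Gg\le\mathbf 1$.

The covariance matrix $\Sigma$ of the increment is at most the one obtained when all bins are non-empty, which is the restriction of $I-P^2$ to $B$. Since $I-P^2\preceq2(I-P)$, we get $\Sigma\preceq2(I-P_B)$. Using $x^\top e=0$,
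$$\mathbf E[\Delta Q]=2x^\top GD+D^\top GD+\mathrm{tr}(G\Sigma)\le0+\big(2e^\top(I-P_B)e+2g^\top Gg\big)+2|B|\le6|B|.$$
The outside is empty at the start of the step, so $\mathbf E[Q^\sigma]\le6|B|T$. By Cauchy–Schwarz, every vector $\phi$ supported on $B$ satisfies
$$\mathbf E[(\phi^\top x^\sigma)^2]\le6|B|T\cdot\phi^\top(I-P_B)\phi.\tag{A.1}$$

Number the outside positions $1,\ldots,N$, so that the ports are $1$ and $N$. Let the *depth* of position $y$ be $\min\{y,N+1-y\}$. Each depth occurs at most twice, and the depths of adjacent positions differ by at most $2d$.

For $R=2,4,8,\ldots$, let $B$ be the set of positions with depth in $(1,3R)$. Let $\phi$ equal $1$ at depths in $[R,2R]$, vanish at depths outside $(R/2,3R)$, and be linear in between. Then $|B|=O(R)$ and $\phi^\top(I-P_B)\phi=O(1/R)$. By (A.1), the positions with depth in $[R,2R]$ hold $O(\sqrt T)$ balls in expectation.

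Taking $B$ to be a single port gives the same bound for each of the two ports. Summing over the $O(\log n)$ values of $R$ completes the proof. ∎
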